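\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Halo}{\mathcal H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\raggedbottom

\title[Tauberian conditions for weighted convex bases]{Tauberian conditions for weighted bases of convex sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the maximal operator $M_{\mathfrak B,\mu}$ formed from the $\mu$-averages over a homothecy invariant basis $\mathfrak B$ of convex sets, where $\mu$ is doubling with respect to $\mathfrak B$. Hagelstein, Luque and Parissis proved that, for any locally finite measure $\nu$, a Tauberian condition at a single level is equivalent to the boundedness of $M_{\mathfrak B,\mu}$ on $L^p(\nu)$ for large $p$. We give a short proof of this theorem in full generality, with explicit bounds for the exponent and the operator norm. The proof contracts each convex set towards its own points and applies one Vitali covering estimate twice.
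\end{abstract}

\maketitle

\section{Introduction}

A Tauberian condition tests a maximal operator on indicator functions only, and at one height only. Estimates of this kind have a long history in differentiation theory. Busemann and Feller \cite{BF} showed that a homothecy invariant basis has the density property exactly when such an estimate holds at each height in $(0,1)$. The condition at a single height appears in the work of C\'ordoba and Fefferman \cite{CF} on multipliers and in that of Jawerth \cite{J} on weighted inequalities. Hagelstein and Stokolos \cite{HS} discovered that, for homothecy invariant bases of convex sets and Lebesgue measure, a single height already forces an $L^p$ bound.

\subsection*{Convex bases and pairs of measures}
The subject of this note is the main theorem of Hagelstein, Luque and Parissis \cite{HLP}, in which one measure $\mu$ defines the averages and another measure $\nu$ defines the norm. The terminology is recalled in \S\ref{s.def}.

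\begin{theorem}[Hagelstein, Luque, Parissis]\label{t.main}
Let $\mathfrak B$ be a homothecy invariant basis of convex sets in $\R^n$, and let $\mu,\nu$ be non-negative, locally finite Borel measures. Suppose that $\mu$ is doubling with respect to $\mathfrak B$, with constant $\Delta$, and fix $\gamma\in(0,1)$. The following statements are equivalent.
\begin{itemize}
\item[(i)] There is a constant $c\ge1$ such that, for all measurable sets $E$,
\begin{equation}\label{e.taub}\tag{A}
\nu\big(\{x\in\R^n: M_{\mathfrak B,\mu}(\ind_E)(x)>\gamma\}\big)\le c\,\nu(E).
\end{equation}
\item[(ii)] There is $p_o\in(1,\infty)$ such that $M_{\mathfrak B,\mu}$ is bounded on $L^p(\nu)$ for all $p>p_o$.
\end{itemize}
When {\rm (i)} holds, $p_o$ can be chosen to depend only on $c$, $\gamma$, $n$ and $\Delta$.
\end{theorem}

The proof in \cite{HLP}, the only one we know in this generality, has two stages. Bases of rectangles are treated first, by a dyadic Calder\'on--Zygmund decomposition and interpolation. The Tauberian condition is then transferred from $\mathfrak B$ to an auxiliary basis of rectangles. The transfer requires a quantitative estimate for thin layers around a convex set, proved with Whitney cubes, and a recursive packing of a rectangle by copies of that set.

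We replace both stages by an argument inside a single set $B\in\mathfrak B$. The contractions
\[
x+t(B-x),\qquad x\in\overline B,\quad 0<t\le1,
\]
belong to $\mathfrak B$, stay inside $B$, and all have the same shape, so Vitali's lemma applies to them. Taking $x$ on the boundary shows that $\mu(\partial B)=0$. Taking $x$ in an open set $U$ shows that the halo $\{M_{\mathfrak B,\mu}(\ind_U)>\gamma\}$ exceeds $U$ in measure by a fixed factor, inside every $B$ in which $U$ has density at most $\gamma$. Summing a geometric series then gives the $L^p$ bound. No rectangles, dyadic grids, differentiation theorems or interpolation theorems are needed.

\subsection*{Related arguments}
The iteration of halos comes from \cite{HS} and \cite{HLP}. Our growth estimate, Lemma~\ref{l.growth}, is a form of the \emph{growing ink-spots lemma} of Krylov and Safonov \cite{KS}. Its proof is modelled on the Vitali argument of Imbert and Silvestre \cite[Lemma~2.1]{IS} for Euclidean balls and Lebesgue measure. Hagelstein and Parissis \cite{HP} obtained related growth estimates for Lebesgue measure, treating rectangles by a dyadic decomposition and convex sets by approximation with cubes.

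Closest in overall plan is a paper of Lerner \cite{L}. For cubes and Lebesgue averages, he proves the growth estimate at every level and iterates it to pass from the median maximal operator to the Hardy--Littlewood operator; see also \cite{LP}. He follows a method of \cite{IJN} and uses a Besicovitch covering by cubes of prescribed density from \cite{MMNO}. The functions $f_k$ in \S\ref{s.proof} are iterates of such a median operator. What we add is the observation that the contractions above make this plan work directly for arbitrary convex sets and doubling measures, and that the same covering estimate supplies the continuity which the plan requires.

\section{Notations}

For $A\subset\R^n$, $w\in\R^n$ and $t>0$, the set $w+tA=\{w+ta:a\in A\}$ is a \emph{homothetic copy} of $A$. We write $\overline A$ for the closure and $\partial A$ for the boundary of $A$. The basis $\mathfrak B$, the measures $\mu,\nu$ and the level $\gamma$ are fixed throughout, and we abbreviate $M=M_{\mathfrak B,\mu}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\nu)}$. Sets and functions are Borel measurable; see Remark~\ref{r.null} for null sets. Three constants occur:
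\begin{equation}\label{e.constants}
m\coloneqq\lceil\log_2(6n)\rceil,\qquad D\coloneqq\Delta^m,\qquad
\theta\coloneqq\frac{D}{D+1-\gamma}<1.
\end{equation}

\section{Definitions and classical results}\label{s.def}

\subsection{Bases, measures and maximal operators}
A \emph{homothecy invariant basis of convex sets} is a non-empty family $\mathfrak B$ of non-empty, bounded, open, convex subsets of $\R^n$ which contains all homothetic copies of its members. Its maximal operator with respect to $\mu$ is
\[
Mf(x)\coloneqq\sup_{\substack{x\in B\in\mathfrak B\\ \mu(B)>0}}\frac1{\mu(B)}\int_B|f|\,d\mu .
\]
The sets $\{Mf>s\}$, $s>0$, are unions of members of $\mathfrak B$, so they are open.

\begin{definition}
The measure $\mu$ is \emph{doubling with respect to $\mathfrak B$}, with constant $\Delta\ge1$, if $\mu(w+2B)\le\Delta\,\mu(B)$ whenever $B\in\mathfrak B$, $w\in\R^n$ and $B\subset w+2B$.
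\end{definition}

The dilates of a convex set about one of its points increase with the dilation factor. Hence
\begin{equation}\label{e.doubling}
\mu\big(z+2^k(B-z)\big)\le\Delta^k\mu(B),\qquad z\in B\in\mathfrak B,\quad k=0,1,2,\dots
\end{equation}
These dilates exhaust $\R^n$. If $\mu=0$ then $M=0$ and there is nothing to prove, so we may assume that $0<\mu(B)<\infty$ for all $B\in\mathfrak B$.

\subsection{Three classical facts}
We quote the following results without proof.

\smallskip\noindent
\emph{John's theorem} \cite{John}. If $K\subset\R^n$ is compact and convex with non-empty interior, there are a point $z$ and a closed ellipsoid $\mathcal E$ centered at $0$ such that $z+\mathcal E\subset K\subset z+n\mathcal E$.

\smallskip\noindent
\emph{Vitali's lemma} \cite[Theorem~2.1]{Mat}. Fix a norm on $\R^n$. Every family of closed balls with bounded radii has a countable, pairwise disjoint subfamily whose concentric $5$-fold dilates cover the union of the whole family.

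\smallskip\noindent
\emph{Outer regularity} \cite[Theorem~2.18]{R}. If $\nu$ is a locally finite Borel measure on $\R^n$, then $\nu(E)=\inf\{\nu(O):O\supset E,\ O\text{ open}\}$ for every Borel set $E$.

\section{Doubling measures and homothetic copies}

\subsection{A covering estimate}
The doubling hypothesis is used through the following standard consequence of Vitali's lemma.

\begin{lemma}\label{l.cover}
Let $\mathcal F$ be a family of homothetic copies of one set $B\in\mathfrak B$, with bounded diameters. Let $\delta>0$, and let $F,G$ be Borel sets such that
\[
F\subset\bigcup_{S\in\mathcal F}\overline S
\qquad\text{and}\qquad
\mu(G\cap S)\ge\delta\,\mu(S)\quad\text{for all }S\in\mathcal F.
\]
Then $\delta\,\mu(F)\le D\,\mu(G)$.
\end{lemma}

\begin{proof}
By John's theorem we may replace $B$ by a translate for which $\mathcal E\subset\overline B\subset n\mathcal E$. Then $0\in B$ and $5n\mathcal E\subset 5n\overline B\subset2^mB$. The closure of $S=w+tB\in\mathcal F$ lies in $w+nt\mathcal E$, which is a ball for the norm with unit ball $\mathcal E$. Vitali's lemma, applied to these balls, gives pairwise disjoint sets $S_j=w_j+t_jB\in\mathcal F$ with
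\[
F\subset\bigcup_j(w_j+5nt_j\mathcal E)\subset\bigcup_j(w_j+2^mt_jB).
\]
Since $w_j\in S_j$, it follows from \eqref{e.doubling} that
\[
\delta\,\mu(F)\le D\sum_j\delta\,\mu(S_j)\le D\sum_j\mu(G\cap S_j)\le D\,\mu(G).\qedhere
\]
\end{proof}

\subsection{Contractions of a convex set}
For $B\in\mathfrak B$, $x\in\overline B$ and $0<t\le1$ put
\[
B_{x,t}\coloneqq x+t(B-x)\in\mathfrak B .
\]
Since $B$ is open and convex, $B_{x,t}\subset B$. The closure of $B_{x,t}$ contains $x$, its diameter is $t\diam B$, and $B_{x,1}=B$. The next fact also appears in \cite{HLP}, with a different proof.

\begin{lemma}\label{l.boundary}
Every $B\in\mathfrak B$ satisfies $\mu(\partial B)=0$.
\end{lemma}

\begin{proof}
Fix $t\in(0,1]$. The sets $B_{x,t}$ with $x\in\partial B$ are contained in
\[
G_t\coloneqq\{y\in B:\dist(y,\partial B)\le t\diam B\},
\]
and their closures cover $\partial B$. Lemma~\ref{l.cover} with $\delta=1$ gives $\mu(\partial B)\le D\mu(G_t)$. As $t\downarrow0$ the sets $G_t$ decrease to the empty set, so $\mu(G_t)\to0$.
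\end{proof}

\section{Tauberian conditions for bases of convex sets}

For an open set $U$ define its \emph{halo}
\[
\Halo(U)\coloneqq\{M\ind_U>\gamma\}=\bigcup\{B\in\mathfrak B:\mu(U\cap B)>\gamma\,\mu(B)\}.
\]
This set is open and increases with $U$. It contains $U$, because every point of $U$ lies in a member of $\mathfrak B$ contained in $U$. We write $\Halo^k$ for the $k$-th iterate of $\Halo$. The following quantitative statement contains the non-trivial half of Theorem~\ref{t.main}.

\begin{theorem}\label{t.quant}
Let $\mathfrak B,\mu,\nu,\gamma$ be as in Theorem~\ref{t.main}, and suppose that $\nu(\Halo(U))\le c\,\nu(U)$ for all open sets $U$, where $c\geq1$. If $1\le p<\infty$ and $\theta c^{1/p}<1$, then
\begin{equation}\label{e.norm}
\|Mf\|_p\le\frac{c^{1/p}}{1-\theta c^{1/p}}\,\|f\|_p,\qquad f\in L^p(\nu).
\end{equation}
\end{theorem}

The geometry is contained in one lemma, which does not involve $\nu$. We first deduce the theorems from it, and prove it in \S\ref{s.growth}.

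\begin{lemma}\label{l.growth}
If $U$ is open, $B\in\mathfrak B$ and $\mu(U\cap B)\le\gamma\,\mu(B)$, then
\[
\mu(U\cap B)\le\theta\,\mu\big(\Halo(U)\cap B\big).
\]
\end{lemma}

\subsection{The proof of Theorem~\ref{t.quant}}\label{s.proof}
Let $U$ be open. If $x\notin\Halo(U)$, then Lemma~\ref{l.growth} applies to every $B\in\mathfrak B$ containing $x$. If $x\in\Halo(U)$, we use $M\ind_U(x)\le1$. Together these give
\[
M\ind_U\le\ind_{\Halo(U)}+\theta\,M\ind_{\Halo(U)}.
\]
After $N$ iterations the remainder is $\theta^NM\ind_{\Halo^N(U)}\le\theta^N$. Therefore
\begin{equation}\label{e.series}
M\ind_U\le\sum_{k=1}^\infty\theta^{k-1}\ind_{\Halo^k(U)} .
\end{equation}

Suppose first that $f\ge0$ is lower semicontinuous, so that the sets $U_s\coloneqq\{f>s\}$ are open. Insert \eqref{e.series} into the identity $\int_Bf\,d\mu=\int_0^\infty\mu(U_s\cap B)\,ds$ to obtain
\[
Mf\le\sum_{k=1}^\infty\theta^{k-1}f_k,
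\qquad\text{where}\quad f_k(x)\coloneqq\int_0^\infty\ind_{\Halo^k(U_s)}(x)\,ds .
\]
The sets $\Halo^k(U_s)$ decrease as $s$ increases, so
\[
\{f_k>s\}=\bigcup_{r>s}\Halo^k(U_r)\subset\Halo^k(U_s).
\]
Thus $f_k$ is measurable, and $k$ applications of the hypothesis give $\nu(\{f_k>s\})\le c^k\nu(\{f>s\})$. Hence $\|f_k\|_p\le c^{k/p}\|f\|_p$, and \eqref{e.norm} follows by summing the geometric series.

For a general $f\in L^p(\nu)$ write $|f|^p=\sum_{j\ge1}a_j\ind_{E_j}$ with $a_j>0$ and $E_j$ Borel. Given $\varepsilon>0$, choose open sets $O_j\supset E_j$ with $a_j\nu(O_j)\le a_j\nu(E_j)+2^{-j}\varepsilon$. The function $g\coloneqq(\sum_ja_j\ind_{O_j})^{1/p}$ is lower semicontinuous, $g\ge|f|$ everywhere, and $\|g\|_p^p\le\|f\|_p^p+\varepsilon$. Since $Mf\le Mg$, it remains to apply \eqref{e.norm} to $g$ and let $\varepsilon\to0$. \qed

\subsection{The proof of Theorem~\ref{t.main}}
Chebyshev's inequality shows that (ii) implies (i). Conversely, assume \eqref{e.taub}. Since $\log_2(1+u)\ge u$ on $[0,1]$, we have $\log_2(1/\theta)\ge(1-\gamma)/D$. So $\theta c^{1/p}<1$ whenever
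\[
p>\frac{\Delta^{\lceil\log_2(6n)\rceil}}{1-\gamma}\,\log_2c .
\]
By Theorem~\ref{t.quant}, statement (ii) holds for any $p_o>1$ which is at least the right-hand side. \qed

\begin{remark}\label{r.null}
No relation between the null sets of $\mu$ and $\nu$ was assumed above, but one follows. Let $\nu\ne0$ and $\nu(E)=0$. By \eqref{e.norm}, $M\ind_E$ vanishes at some point. The members of $\mathfrak B$ containing that point exhaust $\R^n$, so $\mu(E)=0$. Consequently $M$ is well defined on $\nu$-equivalence classes of functions, \eqref{e.norm} holds for all $\nu$-measurable $f$, and $M$ is also a contraction on $L^\infty(\nu)$.
\end{remark}

\subsection{The proof of Lemma~\ref{l.growth}}\label{s.growth}
Fix $x\in U\cap B$ and consider the density
\[
\varphi(t)\coloneqq\frac{\mu(U\cap B_{x,t})}{\mu(B_{x,t})},\qquad0<t\le1 .
\]
A point $y$ lies in $B_{x,s}$ exactly when $x+(y-x)/s\in B$. Hence, for $y\notin\partial B_{x,t}$, the value $\ind_{B_{x,s}}(y)$ is constant for $s$ near $t$. By Lemma~\ref{l.boundary} and dominated convergence, $\varphi$ is continuous.

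Since $U$ is open, $\varphi(t)=1$ for small $t$, while $\varphi(1)\le\gamma$. So there is a smallest $t_x\in(0,1]$ with $\varphi(t_x)=\gamma$. For $s<t_x$ we have $\varphi(s)>\gamma$, and thus $B_{x,s}\subset\Halo(U)$. As $B$ is open, every point of $S_x\coloneqq B_{x,t_x}$ lies in $B_{x,s}$ for some $s<t_x$. Therefore
\[
x\in S_x\subset\Halo(U)\cap B
\qquad\text{and}\qquad
\mu(S_x\setminus U)=(1-\gamma)\,\mu(S_x).
\]
Now apply Lemma~\ref{l.cover} to the family $\{S_x:x\in U\cap B\}$, with
\[
F=U\cap B,\qquad G=(\Halo(U)\cap B)\setminus U,\qquad\delta=1-\gamma .
\]
Recalling that $U\subset\Halo(U)$, we get
\[
(1-\gamma)\,\mu(U\cap B)\le D\big(\mu(\Halo(U)\cap B)-\mu(U\cap B)\big).
\]
By the definition of $\theta$ in \eqref{e.constants}, this is the assertion of the lemma. \qed

\end{document}
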